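\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Polish vector spaces over countable fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We order Polish vector spaces over a countable field $K$ by continuous linear injections. Frisch and Shinko found a least uncountable space, $\ell^1(K)$. We prove that, for each space $N$,
\begin{enumerate}
\item[---] either $N$ embeds into $\ell^1(K)$,
\item[---] or every analytic quasi-order is Borel reducible to embeddability among the uncountable spaces below $N$.
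\end{enumerate}
If $N\ne0$ has no proper open subspace, then non-embeddability in the reduction can be strengthened to the absence of non-zero continuous linear maps. This extends a theorem of Hu and Solecki on inclusion modulo finite sets and $N=\R$. We also realize all analytic quasi-orders in each non-trivial interval with upper end $\R$, and we show that there are gaps below $\R$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The context and the main results}
This paper concerns the descriptive set theory of topological vector spaces over countable fields. Frisch and Shinko \cite{FS} compared such spaces by continuous linear injections and showed that there is a least uncountable one. Hu and Solecki \cite{HS} found a copy of inclusion modulo finite sets below the $\Q$-vector space $\R$. We show that inclusion modulo finite sets can be replaced by any analytic quasi-order, $\Q$ by any countable field, and $\R$ by any uncountable space that is not equivalent to the least one.

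Here is a sample consequence, contained in Corollary~\ref{C:ring}, that mentions only the real line.

\smallskip
\noindent{\em For each analytic quasi-order $\le$ on a Polish space $X$, there are uncountable Borel $\Q$-vector subspaces $F_x$ of $\R$, for $x\in X$, such that
\begin{enumerate}
\item[---] if $x\le y$, then there is a Borel additive injection $F_x\to F_y$;
\item[---] if $x\not\le y$, then zero is the only Borel additive map $F_x\to F_y$.
\end{enumerate}}
\smallskip

Let $K$ be a countable, possibly finite, field with the discrete topology. A {\bf Polish $K$-vector space} is a topological vector space over $K$ whose topology is Polish. A {\bf homomorphism} is a continuous $K$-linear map, and an {\bf embedding} is an injective homomorphism. We write $M\sqsubseteq N$ if $M$ embeds into $N$, and $M\sqsubset N$ if, in addition, $N\not\sqsubseteq M$. Topological linear isomorphism is denoted by $\cong$. A space is {\bf locally generated} if it is spanned by each neighborhood of $0$, that is, if it has no proper open subspace. All connected spaces are locally generated, and so are the $p$-adic numbers over $\Q$. Closed subspaces $V_x$, $x\in X$, of a space $V$ form a {\bf Borel family} if $\{x\mid V_x\cap O\ne\emptyset\}$ is Borel for each open $O\subseteq V$.

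The definition of the space $\ell^1(K)$ is recalled in Section~\ref{Su:conv}. By \cite[Theorem~1.1]{FS},

\smallskip
\noindent{\em $\ell^1(K)$ embeds into each uncountable Polish $K$-vector space.}
\smallskip

\noindent Problem~4.4 of \cite{FS} asked if anything lies strictly between $\ell^1(\Q)$ and $\R$. The answer came from \cite[Theorem~1.1]{HS}, which says that

\smallskip
\noindent{\em over each subring of $\Q$ other than $\mathbb Z$, there are uncountable Polish modules $V_x$, $x\subseteq\N$, continuously included in $\R$ as $F_\sigma$ sets, with $V_x\subseteq V_y$ when $x\setminus y$ is finite, and with no non-zero continuous homomorphism $V_x\to V_y$ otherwise.}
\smallskip

\noindent As far as we know, this is the strongest earlier result on the order below $\R$. (The recent work \cite{HPS} on Polish modules deals with direct sum decompositions.) Our first theorem determines the complexity of the order below every space.

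\begin{theorem}\label{T:A}
Let $K$ be a countable field and $N$ a Polish $K$-vector space. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] $N\sqsubseteq\ell^1(K)$.
\item[(b)] There is $V\sqsubseteq N$ such that, for each analytic quasi-order $\le$ on a Polish space $X$, there is a Borel family $V_x$, $x\in X$, of uncountable closed subspaces of $V$ with
\[
x\le y\iff V_x\sqsubseteq V_y,\qquad (x\le y\hbox{ and }y\le x)\iff V_x\cong V_y.
\]
\end{enumerate}
\end{theorem}

In case (a), all uncountable spaces below $N$ are bi-embeddable. Case (b) is the opposite extreme, as embeddability along a Borel family is always analytic. In particular, nothing lies immediately above $\ell^1(K)$. Ferenczi, Louveau, and Rosendal \cite{FLR} proved, using Banach spaces, that isomorphism of abelian Polish groups is a complete analytic equivalence relation. By Theorem~\ref{T:A}, this is so already for Polishable subgroups of $\R$.

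The second theorem keeps the vanishing of homomorphisms from \cite{HS}.

\begin{theorem}\label{T:B}
Let $K$ be a countable field, $N\ne0$ a locally generated Polish $K$-vector space, and $\le$ an analytic quasi-order on a Polish space $X$. There are uncountable Polish $K$-vector spaces $V_x$ and embeddings $h_x\colon V_x\to N$, for $x\in X$, such that
\begin{enumerate}
\item[(i)] $h_x(V_x)$ is the difference of two $K_\sigma$ sets;
\item[(ii)] if $x\le y$, then $V_x\sqsubseteq V_y$, and if also $y\le x$, then $V_x\cong V_y$;
\item[(iii)] if $x\not\le y$, then each homomorphism $V_x\to V_y$ is zero.
\end{enumerate}
The $V_x$ can be taken to be a Borel family of closed subspaces of one space $V$, with the $h_x$ being restrictions of one embedding $V\to N$.

If $\le$ is $K_\sigma$, one can arrange instead that each $h_x(V_x)$ is $K_\sigma$ and that, for $x\le y$, there is an embedding $g\colon V_x\to V_y$ with $h_x=h_y\circ g$.
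\end{theorem}

The assumption on $N$ cannot be essentially weakened. A space with a proper open subspace maps onto $K$, so (iii) forces $V_x$ to be locally generated whenever $x\not\le y$ for some $y$. Thus, the conclusion holds for all $\le$ precisely when a non-zero locally generated space embeds into $N$. The bound in (i) is also optimal: by Proposition~\ref{P:borel}, a Borel family as in the theorem with $N=\R$ and with $F_\sigma$ images can exist only if $\le$ is Borel.

Theorem~\ref{T:A} moves the upper end of the interval from $\ell^1(\Q)$ to $\R$. One can move the lower end instead.

\begin{theorem}\label{T:C}
Let $K$ be a countable subfield of $\R$, and let $M\sqsubset\R$ be a Polish $K$-vector space. For each analytic quasi-order $\le$ on a Polish space $X$, there is a Borel family $M_x$, $x\in X$, of closed subspaces of a Polish $K$-vector space such that
\[
M\sqsubset M_x\sqsubset\R\quad\hbox{and}\quad(x\le y\iff M_x\sqsubseteq M_y).
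\]
\end{theorem}

It is natural to ask if the same holds for all non-trivial intervals. It does not: Proposition~\ref{P:gap} gives a gap strictly between $\ell^1(\Q)$ and $\R$.

We record a version of Theorem~\ref{T:B} for rings. Since inclusion modulo finite sets is $K_\sigma$, its proof also shows how Theorem~\ref{T:B} implies \cite[Theorem~1.1]{HS}.

\begin{corollary}\label{C:ring}
Let $R$ be a countable subring of $\R$, and let $\le$ be an analytic quasi-order on a Polish space $X$. There are uncountable $R$-submodules $F_x$ of $\R$, each the difference of two $F_\sigma$ sets, such that
\begin{enumerate}
\item[(i)] if $x\le y$, then there is a Borel $R$-linear injection $F_x\to F_y$;
\item[(ii)] if $x\not\le y$, then each Borel $R$-linear map $F_x\to F_y$ is zero.
\end{enumerate}
If $\le$ is $K_\sigma$, the $F_x$ can be taken to be $F_\sigma$, with $F_x\subseteq F_y$ in (i).
\end{corollary}

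\begin{proof}[Proof of Corollary~\ref{C:ring} from Theorem~\ref{T:B}]
Apply the theorem to $N=\R$ over the field of fractions $K$ of $R$, and put $F_x=h_x(V_x)$. An $R$-linear map between $K$-vector spaces is $K$-linear. Each $h_x$ is a Borel isomorphism onto $F_x$ \cite[15.2]{Ke}. So, by Pettis' theorem \cite[9.10]{Ke}, the Borel $R$-linear maps $F_x\to F_y$ correspond exactly to the homomorphisms $V_x\to V_y$.
\end{proof}

The modules in \cite{HS} are defined by conditions on digits of real numbers. Our spaces are given by generators and relations, and are mapped into $N$ by a recursion. Several ingredients come from earlier work. Analytic quasi-orders are coded by the trees of Louveau and Rosendal \cite{LR}. The plan of building a space on such a tree, recovering branches from maps, and getting isomorphisms by a Schr\"oder--Bernstein argument follows \cite{FLR}. Norms that treat chains and antichains differently are familiar from Banach space theory; see \cite{AD}. Our recursion elaborates the choice of small independent vectors in \cite{FS}.

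Section~\ref{S:2} defines the spaces and embeds them into $N$. Section~\ref{S:3} analyzes homomorphisms among them. The three theorems are proved in Section~\ref{S:4}, and the two limiting results in Section~\ref{S:5}.

\subsection{Conventions}\label{Su:conv}
We write $\N=\{1,2,\dots\}$ and $\omega=\N\cup\{0\}$. A set is $K_\sigma$ if it is a countable union of compact sets. Pettis' theorem and the open mapping theorem for Polish groups are used freely.

We fix $K$ and, as in \cite[Section~3]{FS}, a function $\nu\colon K\to\omega$ that is finite-to-one, vanishes only at $0$, and satisfies
\[
\nu(0)=0,\quad\nu(\pm1)=1,\quad\nu(r+s)\le\nu(r)+\nu(s),\quad\nu(rs)\le\nu(r)\nu(s).
\]
To get one, write $K$ as a quotient of $\mathbb Z[X_1,X_2,\dots]$. Measure a polynomial by taking absolute values of its coefficients and substituting $i+1$ for $X_i$, and let $\nu(r)$ be the least measure of a preimage of $r$. The space $\ell^1(K)$ consists of all $(r_n)\in K^\omega$ for which the norm $\sum_n\nu(r_n)/n!$ is finite.

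\section{A class of Polish vector spaces}\label{S:2}

Our spaces are quotients of sequence spaces by discrete subspaces. The coordinates are grouped into nodes, described in Section~\ref{Su:nodes}. The spaces are defined in Section~\ref{Su:pat} and embedded in Section~\ref{Su:emb}.

\subsection{Trees and nodes}\label{Su:nodes}
Let $\T$ be the set of pairs $(u,s)\in2^{<\omega}\times\omega^{<\omega}$ with $|u|=|s|$. A {\bf tree} is a non-empty $T\subseteq\T$ closed under initial segments. A {\bf branch} of $T$ is a pair $(z,\alpha)\in2^\omega\times\omega^\omega$ with $(z|m,\alpha|m)\in T$ for all $m$. The set of first coordinates of branches of $T$ is denoted by $p[T]$.

Fix a {\bf depth} $d\in\{1,\infty\}$. A {\bf node} is a finite sequence
\[
t=\big((u_1,s_1),\dots,(u_r,s_r)\big),\qquad0\le r\le d,
\]
of non-empty elements of $\T$. If $r\ge1$, we put $\ell(t)=|u_r|$, and the {\bf parent} $t^-$ of $t$ is obtained by deleting the last term. We put $\ell(\emptyset)=0$. Let $\cN(T)$ be the set of nodes with all terms in $T$, and let $\cN=\cN(\T)$. Write $t\prec t'$ if $t$ and $t'$ have the same parent and the last term of $t$ is a proper initial segment of the last term of $t'$. Chains and antichains always refer to $\prec$.

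The {\bf shape} of $t$ is $(u_1,\dots,u_r)$. Enumerate the shapes by $\omega$ in order of non-decreasing $|u_1|+\dots+|u_r|$. The {\bf index} $n(t)$ is the number of the shape of $t$. Then
\[
n(\emptyset)=0,\qquad n(t^-)<n(t),\qquad\ell(t)\le n(t),\qquad t\prec t'\Rightarrow n(t)<n(t').
\]
The nodes of index $n\ge1$ form an antichain, and their parents have a common index, denoted by $n^-$.

For $m\in\omega$, let $\pi_m\colon\cN\to\cN$ replace by $0$ each entry of $s_1,\dots,s_r$ that exceeds $m$. This map preserves shapes, parents, and $\prec$. Also $\pi_m\pi_{m+1}=\pi_m$, and each node is fixed by $\pi_m$ for all large $m$.

Call $b\colon\cN\to[0,1]$ admissible if $\sum_{t\in C}b(t)^2\le1$ for each chain $C$. For $a\colon\cN\to[0,\infty]$, let
\[
\|a\|_*=\sup\Big\{\sum_ta(t)b(t)\ \Big|\ b\hbox{ admissible}\Big\}.
\]
This function is monotone, subadditive, and positively homogeneous. It is the supremum of its values on the restrictions of $a$ to finite sets. It is determined by the values of $a$ and the order $\prec$ on the support of $a$.

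\begin{lemma}\label{L:norm}
\begin{enumerate}
\item[(i)] If $a$ is supported on a chain, then $\|a\|_*^2=\sum_ta(t)^2$. If $a$ is supported on an antichain, then $\|a\|_*=\sum_ta(t)$.
\item[(ii)] If $a,a'$ have disjoint supports, then $\|a+a'\|_*^2\ge\|a\|_*^2+\|a'\|_*^2$.
\item[(iii)] If $a'(t)=\sum_{\pi_m(t')=t}a(t')$, then $\|a'\|_*\le\|a\|_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (i) follows from the Cauchy--Schwarz inequality and the admissibility of indicators of antichains. If $b,b'$ are admissible with disjoint supports and $\mu,\mu'\ge0$ satisfy $\mu^2+\mu'^2=1$, then $\mu b+\mu'b'$ is admissible. This gives (ii). If $b$ is admissible, then so is $b\circ\pi_m$, which gives (iii).
\end{proof}

\subsection{The spaces associated with a pattern}\label{Su:pat}
A {\bf pattern} of depth $d$ consists of disjoint sets $I_n$, $n\in\omega$, a weight function $w$ on their union, positive integers $k_n,L_n$, $n\in\N$, and blocks with relations, subject to the following conditions. We put $k_0=1$.
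\begin{enumerate}
\item[(P1)] $I_0=\{1\}$ or $I_0=\N$, and $w(i)=i$ for $i\in I_0$.
\item[(P2)] For $n\ge1$, the set $I_n$ is finite. It is the disjoint union of a set $A_n$ and of one or more {\bf blocks}. Each block has $L_n$ elements, all of weight $1/k_n$. Each element of $A_n$ has weight $1/k$ for some positive integer $k\le k_n$.
\item[(P3)] Each block $F\subseteq I_n$ has a {\bf relation}, which is a finitely supported function $\gamma_F\colon I_{n^-}\cup I_n\to K$ that is non-zero at each point of $F$ and is zero on the other blocks of $I_n$.
\item[(P4)] $k_n\ge n2^nk_{n-1}$ and $L_n\ge12k_n(1+|A_n|+|I_1|+\dots+|I_{n-1}|)$.
\end{enumerate}

Given a pattern, we place a copy of $I_n$ at each node of index $n$. That is, the set of {\bf coordinates} is
\[
J=\{(t,i)\mid t\in\cN,\ i\in I_{n(t)}\}.
\]
The coordinate $(t,i)$ is said to be at $t$, and to have index $n(t)$ and weight $w(i)$. For $B\subseteq J$, let $\one_B\in K^J$ be its indicator, and let $e_j=\one_{\{j\}}$.

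If $F\subseteq I_{n(t)}$ is a block, we call $G=\{t\}\times F$ a {\bf block at} $t$. Its relation $\gamma_G\in K^J$ has the value $\gamma_F(i)$ at each coordinate of the form $(t,i)$ or $(t^-,i)$, and is zero elsewhere. Let $\Gamma$ be the linear span of all the $\gamma_G$.

\begin{lemma}\label{L:top}
Let $\mathcal A\subseteq\cN$ be closed under parents. If $\gamma\in\Gamma$ is not a linear combination of relations of blocks at nodes in $\mathcal A$, then $\supp\gamma$ contains a block at a node outside $\mathcal A$. In particular, the support of each non-zero $\gamma\in\Gamma$ contains a block.
\end{lemma}

\begin{proof}
Write $\gamma=\sum\lambda_G\gamma_G$. Among the blocks $G$ with $\lambda_G\ne0$ at nodes outside $\mathcal A$, take one of largest index, say at $t$. Any other relation that does not vanish on $G$ belongs to a block at a node with parent $t$. Such a node is outside $\mathcal A$ and has a larger index. So $\gamma=\lambda_G\gamma_G$ on $G$. For the last statement, take $\mathcal A=\emptyset$.
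\end{proof}

A {\bf scale} is a function $\theta\colon\omega\to\R$ with $1\le\theta(m)\le2^m$. For $\xi\in K^J$, put
\[
a^\theta_\xi(t)=\theta(\ell(t))\sum_{i\in I_{n(t)}}w(i)\,\nu(\xi(t,i)),\qquad\|\xi\|_\theta=\|a^\theta_\xi\|_*.
\]
We omit $\theta$ from all notation when $\theta=1$. The function $\|\cdot\|_\theta$ is subadditive, $\|r\xi\|_\theta\le\nu(r)\|\xi\|_\theta$, and $\|\xi\|\le\|\xi\|_\theta$. By Lemma~\ref{L:norm}(ii), $\sum_ta_\xi(t)^2\le\|\xi\|^2$. Since a non-negative integer is at most its square, we get
\begin{equation}\label{E:mass}
\sum_{w(j)\ge1/k}\nu(\xi(j))\le k^2\|\xi\|^2.
\end{equation}
In particular, a vector of finite norm has finitely many non-zero coordinates of each index. If $G$ is a block of index $n$ and $j\in G$, then
\begin{equation}\label{E:block}
|G\cap\supp\xi|\le k_n\|\xi\|\quad\hbox{and}\quad\|e_j\|_\theta\le\frac{2^n}{k_n}\le\frac1{nk_{n-1}}.
\end{equation}
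By (P4), a vector whose support contains a block has norm at least $12$. So
\begin{equation}\label{E:disc}
\|\gamma\|\ge12\quad\hbox{for }0\ne\gamma\in\Gamma.
\end{equation}

For a tree $T$ and a scale $\theta$, let $E(T,\theta)$ be the set of all $\xi\in K^J$ with $\|\xi\|_\theta<\infty$ that vanish at the nodes outside $\cN(T)$. We give it the metric $\|\xi-\eta\|_\theta$ and define
\[
V(T,\theta)=E(T,\theta)/\big(\Gamma\cap E(T,\theta)\big).
\]
The coset of $\xi$ is denoted by $[\xi]$. Put $E=E(\T)$ and $V=V(\T)$. The inclusion $E(T,\theta)\subseteq E$ induces an embedding $V(T,\theta)\to V$, by which we regard $V(T,\theta)$ as a subset of $V$.

\begin{lemma}\label{L:polish}
\begin{enumerate}
\item[(i)] $E(T,\theta)$ and $V(T,\theta)$ are Polish $K$-vector spaces, and finitely supported vectors are dense in $E(T,\theta)$.
\item[(ii)] If $T$ has a branch, then $V(T,\theta)$ is uncountable.
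\item[(iii)] $V(T)$ is closed in $V$ and has the subspace topology. The spaces $V(T)$, for $T$ a tree, form a Borel family.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A Cauchy sequence is eventually constant at each coordinate. It converges to its pointwise limit, as $\|\cdot\|_\theta$ is lower semicontinuous on $K^J$. If $\xi'$ is the restriction of $\xi$ to a finite set of nodes, then $\xi'$ is finitely supported and $\|\xi-\xi'\|_\theta^2\le\|\xi\|_\theta^2-\|\xi'\|_\theta^2$ by Lemma~\ref{L:norm}(ii). The right side can be made arbitrarily small, which gives density and separability. By \eqref{E:disc}, $\Gamma\cap E(T,\theta)$ is closed, so the quotient is Polish.

(ii) The set $\cN(T)$ has nodes of arbitrarily large index. By \eqref{E:block} and \eqref{E:disc}, $V(T,\theta)$ is not discrete.

(iii) If $\xi\in E(T)$, $\gamma\in\Gamma$, and $\|\xi+\gamma\|<1$, then $\gamma\in E(T)$ by Lemma~\ref{L:top} for $\mathcal A=\cN(T)$. So $V(T)$ has the subspace topology, and it is closed because it is Polish. It meets an open set $O$ exactly when $[\xi]\in O$ for some finitely supported $\xi\in E(T)$. This is an open condition on $T\in2^{\T}$.
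\end{proof}

\subsection{Embedding into a given space}\label{Su:emb}
Let $J_n$ be the set of coordinates at the nodes $t$ with $n(t)\le n$ and $\pi_n(t)=t$. These sets increase to $J$, and $J_n\setminus J_0$ is finite. Let $D_n$ be the span of $\{e_j\mid j\in J_n\}$, and let
\[
\Xi_n=\{\xi\in D_n\mid\|\xi\|\le n\}.
\]
The set $\Xi_n$ is finite. By Lemma~\ref{L:top}, $\Gamma\cap D_n$ is spanned by the relations of the blocks contained in $J_n$. So all these objects depend only on the part of the pattern up to index $n$.

For $\xi\in K^J$ with finitely many non-zero coordinates of each index, put
\[
P_n\xi=\sum_{n(t)\le n}\ \sum_i\xi(t,i)\,e_{(\pi_n(t),i)}\in D_n.
\]
Then $P_nP_{n+1}=P_n$, and $\|P_n\xi\|_\theta\le\|\xi\|_\theta$ by Lemma~\ref{L:norm}(iii). Each finitely supported vector is fixed by $P_n$ for large $n$. Hence $P_n\xi\to\xi$ in $E$ for each $\xi\in E$.

Fix an uncountable Polish $K$-vector space $N$. Let $\|y\|_N$ be the distance from $y$ to $0$ in a complete invariant metric. Choose open neighborhoods $U_k$ of $0$, $k\in\N$, such that
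\begin{equation}\label{E:U}
y_j\in U_k\hbox{ and }\sum_j\nu(r_j)\le k^2\ \Longrightarrow\ \Big\|\sum_jr_jy_j\Big\|_N\le2^{-k}.
\end{equation}
This is possible, as only finitely many lists of non-zero coefficients are involved. Fix also an {\bf auxiliary topology} $\tau$, by which we mean a Hausdorff vector space topology on $N$ contained in the Polish one.

We describe a recursion that builds a pattern together with a linear map $h$ into $N$. Its Step~2 is left open here and is carried out in Section~\ref{S:4}. At the end of stage $n$, we have the pattern up to index $n$, a linear map $h\colon D_n\to N$ with kernel $\Gamma\cap D_n$, and a $\tau$-open neighborhood $W_n$ of $0$.

At stage $0$, choose $I_0$ and linearly independent vectors $h(e_j)$, $j\in J_0$, and put $W_0=N$. Stage $n\ge1$ has four steps. Call a node $t$ of index $n$ {\bf initial} if $\pi_{n-1}(t)=t$. There are finitely many such nodes, and the coordinates at their parents are in $J_{n-1}$.

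\smallskip
\noindent{\em Step 1.} Put $k_n=n2^nk_{n-1}$. Choose a $\tau$-open neighborhood $O_n$ of $0$ such that $\sum_jr_jy_j\in W_{n-1}$ whenever $y_j\in O_n$ and $\sum_j\nu(r_j)\le nk_n$.

\smallskip
\noindent{\em Step 2.} Choose $I_n$ with its weights, blocks, and relations satisfying (P2)--(P4). For each coordinate $j$ at an initial node of index $n$, choose
\[
y_j\in O_n\cap U_{1/w(j)}.
\]
It is required that the linear extension $h'$ of $h$ given by $h'(e_j)=y_j$ vanish on the relations of the blocks at these nodes.

\smallskip
\noindent{\em Step 3.} Define a linear map $g\colon D_n\to N$ by $g(e_{(t,i)})=h'(e_{(\pi_{n-1}(t),i)})$. It extends $h$. It vanishes on $\Gamma\cap D_n$, since $\pi_{n-1}$ carries relations at $t$ to relations at $\pi_{n-1}(t)$. Moreover,
\begin{equation}\label{E:open}
g(e_j)\in U_{1/w(j)}\hbox{ for }j\in J_n\setminus J_0,\qquad g(\xi-P_{n-1}\xi)\in W_{n-1}\hbox{ for }\xi\in\Xi_n.
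\end{equation}
The first condition holds by induction and Step~2. For the second, note that $g(\xi-P_{n-1}\xi)$ is the sum of $\xi(j)g(e_j)$ over the $j$ of index $n$. For these $j$, we have $g(e_j)\in O_n$ and, by Lemma~\ref{L:norm}(i), $\sum\nu(\xi(j))\le nk_n$.

Take a basis of $D_n/(\Gamma\cap D_n)$ over $D_{n-1}/(\Gamma\cap D_{n-1})$; it is finite. Non-empty open subsets of $N$ are uncountable. So arbitrarily small changes of the values of $g$ on this basis make them linearly independent over the countable space $h(D_{n-1})$. Small changes preserve the finitely many open conditions \eqref{E:open}. We obtain an extension of $h$ to $D_n$ that has kernel $\Gamma\cap D_n$ and satisfies \eqref{E:open}.

\smallskip
\noindent{\em Step 4.} Choose a symmetric $\tau$-open neighborhood $W_n$ of $0$ with
\begin{equation}\label{E:W}
W_n+W_n\subseteq W_{n-1}\quad\hbox{and}\quad h(\Xi_n\setminus\Gamma)\cap(W_n+W_n+W_n)=\emptyset.
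\end{equation}
If $\tau$ is the Polish topology, we also require $W_n\subseteq U_n$.

\begin{theorem}\label{T:emb}
Suppose that Step~2 is carried out at each stage. Then $h$ extends to a homomorphism $E\to N$ with kernel $\Gamma$, and so induces an embedding $V\to N$. Further,
\begin{equation}\label{E:tail}
h(\xi)-h(P_n\xi)\in W_n+W_n+W_n\quad\hbox{whenever }\|\xi\|\le n.
\end{equation}
If $\tau$ is the Polish topology, then
\begin{enumerate}
\item[(i)] the image of $V(T,\theta)$ is $K_\sigma$, provided $\cN(T)$ is closed under all $\pi_m$;
\item[(ii)] the image of each closed subspace of $V$ is the difference of two $K_\sigma$ sets.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\xi$ be finitely supported with $\|\xi\|<1/l$, where $l\in\N$. Its non-zero coordinates have weights $1/k$ with $k>l$. By \eqref{E:mass}, \eqref{E:U}, and \eqref{E:open}, $\|h(\xi)\|_N\le\sum_{k>l}2^{-k}$. So $h$ extends continuously to $E$.

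If $\|\xi\|\le n\le l$, then $P_{l+1}\xi\in\Xi_{l+1}$, so $h(P_{l+1}\xi)-h(P_l\xi)\in W_l$. Summing, we get $h(P_l\xi)-h(P_n\xi)\in W_n+W_n$ for all $l\ge n$, and \eqref{E:tail} follows in the limit. If $\xi\notin\Gamma$, then $P_n\xi\in\Xi_n\setminus\Gamma$ for large $n$, as $\Gamma$ is closed. Now \eqref{E:W} and \eqref{E:tail} give $h(\xi)\ne0$.

(i) It suffices to show that $h(B)$ is compact for $B=\{\xi\in E(T,\theta)\mid\|\xi\|_\theta\le r\}$. Let $(\xi^l)$ be a sequence in $B$. By \eqref{E:mass} and (P1), for each $n$, the part of $\xi^l$ of index $n$ is a sum of boundedly many terms $c\,e_{(t,i)}$, with $(c,i)$ ranging over a finite set. Pass to a diagonal subsequence along which, for each $n$, the number of terms and the pairs $(c,i)$ are eventually constant, and each integer entry of each of the nodes $t$ is eventually constant or tends to infinity. Replace the entries of the second kind by $0$, and let $\xi\in K^J$ be the sum, over all $n$, of the resulting terms.

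For each $m$, we have $P_m\xi=P_m\xi^l$ for large $l$, and so $P_m\xi\in B$. Since $P_m\xi\to\xi$ pointwise, $\xi\in B$. For $m\ge r$, \eqref{E:tail} and $W_m\subseteq U_m$ give $\|h(\xi^l)-h(\xi)\|_N\le6\cdot2^{-m}$ for large $l$. Thus $h(\xi^l)\to h(\xi)$.

(ii) Each open subset of $V$ is a countable union of images of closed balls of $E$. By the above, its image in $N$ is $K_\sigma$. Apply this to $V$ and to the complement of the given subspace.
\end{proof}

\section{Embeddings and homomorphisms among the spaces}\label{S:3}

In this section, a pattern is fixed, $S,T$ are trees, and $\theta,\theta'$ are scales.

\subsection{Embeddings and isomorphisms}
We use the following relation from \cite{FLR}. Write $S\trianglelefteq T$ if there is $\alpha\in\omega^\omega$ such that the translation $(u,s)\mapsto(u,\,s+\alpha|_{|s|})$ maps $S$ into $T$. Addition here is coordinatewise.

\begin{proposition}\label{P:pos}
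\begin{enumerate}
\item[(i)] If $S\trianglelefteq T$, then $V(S)\sqsubseteq V(T)$.
\item[(ii)] If $S\trianglelefteq T$ and $T\trianglelefteq S$, then $V(S)\cong V(T)$.
\item[(iii)] If $\theta'/\theta$ is bounded, then $V(T,\theta)$ is continuously included in $V(T,\theta')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\beta\colon S\to S'$ be a bijection between trees that preserves first coordinates. Applied to each term, it gives a bijection $\cN(S)\to\cN(S')$ preserving shapes and parents. The induced linear map $\beta_*$ on vectors matches the relations at $t$ with those at $\beta(t)$. By Lemma~\ref{L:top}, it maps $\Gamma\cap E(S)$ onto $\Gamma\cap E(S')$.

(i) Let $\beta$ be the translation, and let $S'=\beta(S)\subseteq T$. As $\beta$ preserves $\prec$ in both directions, $\beta_*$ is an isometry. So $V(S)\cong V(S')\subseteq V(T)$.

(ii) The Schr\"oder--Bernstein argument gives a bijection $\beta\colon S\to T$ and a partition $S=S_0\cup S_1$ such that $\beta$ is a translation on $S_0$ and the inverse of a translation on $S_1$. Split $\cN(S)$ into two parts according to the last term, putting the empty node in the first part. On each part, $\beta$ preserves $\prec$ in both directions, so $\beta_*$ is isometric on vectors supported there. Hence $\frac12\|\xi\|\le\|\beta_*\xi\|\le2\|\xi\|$, and $\beta_*$ induces an isomorphism.

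Point (iii) is immediate from the definition of the norms.
\end{proof}

\subsection{Lifts of homomorphisms}
Let $f\colon V(S,\theta)\to V(T,\theta')$ be a homomorphism. Fix $\delta>0$ such that, for each $\xi\in E(S,\theta)$ with $\|\xi\|_\theta<\delta$, the coset $f([\xi])$ has an element $\tilde f(\xi)$ with $\|\tilde f(\xi)\|_{\theta'}<1$. By \eqref{E:disc}, this element is unique, $\tilde f(\xi)\to0$ as $\xi\to0$, and $\tilde f(\xi+\eta)=\tilde f(\xi)+\tilde f(\eta)$ whenever all three terms are defined. For a set $B$ of coordinates $j$ with $\tilde f(e_j)$ defined, put
\[
Z(B)=\bigcup_{j\in B}\supp\tilde f(e_j).
\]
Note that any $q$ points of $Z(B)$ lie in $Z(B')$ for some $B'\subseteq B$ with $|B'|\le q$.

\begin{lemma}\label{L:cover}
If $B$ is a finite set of coordinates at nodes in $\cN(S)$ and $\|\one_B\|_\theta<\delta$, then $\|\one_{Z(B)}\|_{\theta'}\le2$.
\end{lemma}

\begin{proof}
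For $C\subseteq B$, the vector $\eta_C=\tilde f(\one_C)=\sum_{j\in C}\tilde f(e_j)$ has norm less than $1$. If $j\in B$ and $j'\in\supp\tilde f(e_j)$, then $\eta_C$ and $\eta_{C\triangle\{j\}}$ do not both vanish at $j'$. So each point of $Z(B)$ lies in $\supp\eta_C$ for at least half of the sets $C$. Thus, the average of the functions $a^{\theta'}_{\eta_C}$ is at least $\frac12a^{\theta'}_{\one_{Z(B)}}$. The lemma follows from convexity and monotonicity of $\|\cdot\|_*$.
\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}\label{L:thin}
Let $t_1\prec t_2\prec\cdots$ be in $\cN(S)$, and let $B_m$ be the union of the blocks at $t_m$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\theta=\theta'=1$, and there is $z\in2^\omega\setminus p[T]$ that extends the first coordinate of the last term of each $t_m$;
\item[(b)] $\theta'(\ell(t_m))/\theta(\ell(t_m))\to\infty$.
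\end{enumerate}
Then $Z_m=Z(B_m)$ is defined for large $m$, each coordinate belongs to only finitely many $Z_m$, and, for all large $m$,
\[
|Z_m\cap G|<|G|/4\quad\hbox{for every block }G.
\]
\end{lemma}

\begin{proof}
By \eqref{E:block}, $\max_{j\in B_m}\|e_j\|_\theta\to0$. So $Z_m$ is defined for large $m$, and $\max_{j\in B_m}\|\tilde f(e_j)\|_{\theta'}\to0$. This gives the second assertion, as a vector that is non-zero at $j'$ has norm at least $w(j')$.

Let $n=n(t_m)$ be such that $3/n<\delta$, and let $G$ be a block of index $n'$. If $n'>n$, then, by \eqref{E:block} and (P4),
\[
|Z_m\cap G|\le|I_n|\,k_{n'}<L_{n'}/4.
\]
If $n'<n$, then $|Z_m\cap G|<3k_{n'}\le L_{n'}/4$. Otherwise, some $B\subseteq B_m$ with $|B|\le3k_{n'}$ would have $\|\one_{Z(B)}\|_{\theta'}\ge3$. But $\|\one_B\|_\theta\le3/n<\delta$ by \eqref{E:block}, contradicting Lemma~\ref{L:cover}.

It remains to consider $n'=n$. Write $k(m)=k_{n(t_m)}$. If the lemma fails, then, after passing to a subsequence, for each $m$ there is a block $G_m$ at a node $t'_m\in\cN(T)$ of the same shape as $t_m$ with
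\[
|Z_m\cap G_m|\ge k(m).
\]
Given integers $q_m\le k(m)$, we can choose $C_m\subseteq B_m$ with
\begin{equation}\label{E:q}
|C_m|\le q_m\le|Z(C_m)\cap G_m|.
\end{equation}

Assume (a). An infinite chain among the distinct nodes $t'_m$ would give $z\in p[T]$. So, by Ramsey's theorem, we may assume that they form an antichain. We have $k(m)\ge m$. Put $q_m=\lceil k(m)/m\rceil$, so that $q_m\le k(m)$ and $1/m\le q_m/k(m)\le2/m$. For $C=C_{m_0}\cup\dots\cup C_{m_1}$, Lemma~\ref{L:norm}(i) and \eqref{E:q} give
\[
\|\one_C\|^2\le\sum_{m\ge m_0}\frac4{m^2}\quad\hbox{and}\quad\|\one_{Z(C)}\|\ge\sum_{m=m_0}^{m_1}\frac1m.
\]
Taking first $m_0$ and then $m_1$ large, we contradict Lemma~\ref{L:cover}.

Assume (b). Let $m$ be large and $l=\ell(t_m)$. Then $4\le\theta'(l)\le2^l\le k(m)$, so $q_m=\lceil3k(m)/\theta'(l)\rceil$ is at most $4k(m)/\theta'(l)\le k(m)$. By \eqref{E:q},
\[
\|\one_{C_m}\|_\theta\le4\theta(l)/\theta'(l)<\delta\quad\hbox{and}\quad\|\one_{Z(C_m)}\|_{\theta'}\ge3,
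\]
again contradicting Lemma~\ref{L:cover}.
\end{proof}

\subsection{Vanishing of homomorphisms}
A pattern is {\bf full} if it has depth $\infty$ and, for all $n\ge1$ and $i\in I_{n^-}$, there is a block $F\subseteq I_n$ with $\supp\gamma_F=F\cup\{i\}$.

\begin{theorem}\label{T:full}
For a full pattern, each homomorphism $f\colon V(S,\theta)\to V(T,\theta')$ is zero in either of the following cases:
\begin{enumerate}
\item[(a)] $\theta=\theta'=1$ and $p[S]\not\subseteq p[T]$;
\item[(b)] $S$ has a branch and $\theta'/\theta$ is unbounded.
\end{enumerate}
\end{theorem}

\begin{proof}
By density, it suffices to show that $f([e_{(t,i)}])=0$ for $t\in\cN(S)$. Appending to $t$ suitable initial segments of a branch of $S$, we get nodes $t_1\prec t_2\prec\cdots$ with parent $t$ to which Lemma~\ref{L:thin} applies. By fullness, $[e_{(t,i)}]$ is a linear combination of the $[e_j]$ with $j\in B_m$. So, for large $m$, $f([e_{(t,i)}])=[\eta_m]$ with $\supp\eta_m\subseteq Z_m$.

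For large $m,m'$, the support of $\eta_m-\eta_{m'}\in\Gamma$ contains no block, so $\eta_m=\eta_{m'}$ by Lemma~\ref{L:top}. Each coordinate is in only finitely many $Z_m$, so this common value is $0$.
\end{proof}

\subsection{Non-embeddability}
The spaces of a full pattern are locally generated, so they do not embed into, say, $K^\omega$. For Theorem~\ref{T:A}, we need a second kind of pattern.

Fix $\kappa\colon\N\to\N$ that takes each value infinitely often and satisfies $\kappa(m)\le m$. For $n\ge1$, let $\kappa_n=\kappa(\ell(t))$, where $t$ has index $n$. For $k\in\N$, let $o(k)=k$ if $I_0=\N$, and $o(k)=1$ if $I_0=\{1\}$. Let $\rho_n$ be the maximum of $1$ and the numbers $\nu(\gamma_F(i)/\gamma_F(i'))$, where $F$ is a block of one of $I_1,\dots,I_{n-1}$, $i\in\supp\gamma_F$, and $i'\in F$. Put
\[
\Phi_n=\{r\in K\mid\nu(r)\le2\rho_nk_n^2\}.
\]
This finite set is determined by $k_n$ and the part of the pattern below index $n$.

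A pattern is {\bf anchored} if it has depth $1$ and, for each $n\ge1$, the set $I_n$ has just one block $F$, the elements of $A_n$ have weight $1/\kappa_n$, the restriction of $\gamma_F$ to $I_0$ is the indicator of $o(\kappa_n)$, and
\begin{equation}\label{E:anch}
\Phi_n\cap\sum_{i\in A_n}\gamma_F(i)\,\Phi_n=\{0\}.
\end{equation}
An empty sum of sets is understood to be $\{0\}$.

\begin{theorem}\label{T:anch}
For an anchored pattern, if $p[S]\not\subseteq p[T]$, then $V(S)\not\sqsubseteq V(T)$.
\end{theorem}

\begin{proof}
Let $f\colon V(S)\to V(T)$ be a homomorphism, with $\delta$ and $\tilde f$ as above. Fix $k$ with $1/k<\delta$, and put $e=e_{(\emptyset,o(k))}$. By Lemma~\ref{L:top}, $[e]\ne0$. We show that $f([e])=0$.

Write $f([e])=[\zeta]$ with $\zeta\in E(T)$. Let $\mathcal G$ be the set of blocks $G$ with $|G\cap\supp\zeta|\ge|G|/4$. It is finite by \eqref{E:mass} and \eqref{E:block}, since $L_n/k_n\to\infty$. In depth $1$, each relation $\gamma_G$ vanishes on all blocks other than $G$. So, subtracting multiples of the $\gamma_G$ with $G\in\mathcal G$, we may assume that $\zeta$ has a zero in each $G\in\mathcal G$; its values on the other blocks do not change. Suppose, towards a contradiction, that $\zeta(j_0)\ne0$ for some $j_0$.

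Take a branch of $S$ with first coordinate outside $p[T]$. Its initial segments of lengths $l$ with $\kappa(l)=k$ give nodes $t_1\prec t_2\prec\cdots$ as in Lemma~\ref{L:thin}(a). Fix $m$ so large that the estimate of that lemma holds, $Z_m$ is disjoint from $\{j_0\}\cup\bigcup\mathcal G$, the index $n=n(t_m)$ exceeds the indices of all points of this finite set, and $\zeta(j_0)\in\Phi_n$. Let $F$ be the block of $I_n$. For $i\in I_n$, put $c_i=\gamma_F(i)$ and $\alpha_i=\tilde f(e_{(t_m,i)})$. Applying $f$ to the relation at $t_m$, we get
\begin{equation}\label{E:rel}
\zeta+\eta+\sum_{i\in A_n}c_i\alpha_i=\sum_G\lambda_G\gamma_G,
\end{equation}
where $\eta=\sum_{i\in F}c_i\alpha_i$ is supported in $Z_m$ and only finitely many $\lambda_G\in K$ are non-zero.

In each block $G$, choose a point $j_G$ at which $\zeta$ and $\eta$ vanish. If $G$ has index $n'\ge n$, then $G\notin\mathcal G$, and the supports of the $\alpha_i$ with $i\in A_n$ together contain at most $|A_n|k_{n'}<|G|/4$ points of $G$. For such $G$, we choose $j_G$ outside these supports as well. Evaluating \eqref{E:rel} at $j_G$ gives
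\[
\lambda_G=\sum_{i\in A_n}c_i\,\frac{\alpha_i(j_G)}{\gamma_G(j_G)},
\]
which is $0$ if $G$ has index at least $n$. Evaluating \eqref{E:rel} at $j_0$ now gives
\[
\zeta(j_0)=\sum_{i\in A_n}c_ir_i,\quad\hbox{where }r_i=-\alpha_i(j_0)+\sum_{G\text{ of index}<n}\alpha_i(j_G)\frac{\gamma_G(j_0)}{\gamma_G(j_G)}.
\]
Since $\|\alpha_i\|<1$, \eqref{E:mass} yields $\nu(r_i)\le k_n^2+\rho_nk_n^2$, so $r_i\in\Phi_n$. This contradicts \eqref{E:anch}.
\end{proof}

\section{Proofs of Theorems~\ref{T:A}, \ref{T:B}, and \ref{T:C}}\label{S:4}

\subsection{Coding quasi-orders}
Point (i) below is taken from \cite{LR} and \cite{FLR}. Point (ii) is a form of the known description of a complete $K_\sigma$ quasi-order; see \cite{LR} and \cite{Ro}.

\begin{lemma}\label{L:code}
Let $\le$ be a quasi-order on a Polish space $X$.
\begin{enumerate}
\item[(i)] If $\le$ is analytic, there is a Borel assignment of trees $T_x$, each with a branch, such that $x\le y$ implies $T_x\trianglelefteq T_y$, and $x\not\le y$ implies $p[T_x]\not\subseteq p[T_y]$.
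\item[(ii)] If $\le$ is $K_\sigma$, there are scales $\theta_x$ such that $x\le y$ if and only if $\theta_y/\theta_x$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Using a Borel injection and adding the diagonal, we may assume that $X=2^\omega$. By \cite[Theorem~2.4]{LR}, $\le$ is the projection of the set of branches of a tree $\Sigma$ on $2\times2\times\omega$ such that $(u,v,s),(v,v',s')\in\Sigma$ implies $(u,v',s+s')\in\Sigma$. Put $T_x=\{(u,s)\mid(u,x|_{|u|},s)\in\Sigma\}$. Then $p[T_x]=\{z\mid z\le x\}$. If $(x,y,\alpha)$ is a branch of $\Sigma$, then $\alpha$ witnesses $T_x\trianglelefteq T_y$.

(ii) Write $\le$ as a union of compact sets $C_1,C_2,\dots$. For $k\in\omega$, let $R_k$ be the union of the diagonal and all compositions $C_{l_1}\circ\dots\circ C_{l_r}$ with $l_1+\dots+l_r\le k$. The $R_k$ are closed, they increase to $\le$, and $R_k\circ R_l\subseteq R_{k+l}$. Let $(Y_m)_{m\in\omega}$ list a basis of $X$, each set infinitely often. Put $\theta_x(m)=2^{d_m(x)}$, where
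\[
d_m(x)=\min\big(\{m\}\cup\{k\mid(z,x)\in R_k\hbox{ for some }z\in Y_m\}\big).
\]
If $(x,y)\in R_l$, then $d_m(y)\le d_m(x)+l$ for all $m$. Conversely, assume these inequalities. If $m>l$ and $x\in Y_m$, then $d_m(y)\le l$, so $(z,y)\in R_l$ for some $z\in Y_m$. As $R_l$ is closed, $(x,y)\in R_l$.
\end{proof}

\subsection{Locally generated spaces}

\begin{proof}[Proof of Theorem~\ref{T:B}]
The space $N$ is not discrete, so it is uncountable. Run the recursion of Section~\ref{Su:emb} with depth $\infty$, with $I_0=\{1\}$, and with $\tau$ the Polish topology.

In Step~2, put $A_n=\emptyset$. Let $i\in I_{n^-}$. Each of the finitely many vectors $h(e_{(t^-,i)})$, with $t$ initial of index $n$, is a linear combination of elements of $O_n\cap U_{k_n}$ with non-zero coefficients. Concatenate these lists of coefficients. Then pad the result with $1$'s to a length $L_n$ that satisfies (P4) and is the same for all $i$. Index the padded list as $(c_{i'})_{i'\in F}$ by a new block $F$. Using $0$ for the unused vectors, we get, for each initial $t$,
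\[
h(e_{(t^-,i)})=\sum_{i'\in F}c_{i'}\,y_{(t,i')}\quad\hbox{with }y_{(t,i')}\in O_n\cap U_{k_n}.
\]
Let $\gamma_F$ be $1$ at $i$, $-c_{i'}$ at $i'\in F$, and $0$ elsewhere. Doing this for each $i$ completes Step~2. The resulting pattern is full.

Put $V_x=V(T_x)$, with $T_x$ from Lemma~\ref{L:code}(i), and let $h_x$ be the restriction of the embedding from Theorem~\ref{T:emb}. By Lemma~\ref{L:polish}, this is a Borel family of uncountable closed subspaces of $V$. Points (i), (ii), and (iii) follow from Theorem~\ref{T:emb}(ii), Proposition~\ref{P:pos}, and Theorem~\ref{T:full}(a), respectively.

If $\le$ is $K_\sigma$, put instead $V_x=V(T,\theta_x)$, where $T=\{(0^m,0^m)\mid m\in\omega\}$ and $\theta_x$ is from Lemma~\ref{L:code}(ii). Now apply Theorem~\ref{T:emb}(i), Proposition~\ref{P:pos}(iii), and Theorem~\ref{T:full}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
Regard $M$ as a subspace of $\R$ with a finer topology. Some neighborhood $U\subseteq[-1,1]$ of $0$ in $M$ has nowhere dense closure $C$ in $\R$. Indeed, otherwise the closure of each neighborhood of $0$ in $M$ would be a neighborhood of $0$ in $\R$. The usual proof of the open mapping theorem would then make $M\to\R$ open, and hence an isomorphism. Countably many translates of $U$ cover $M$, so $M\subseteq\bigcup_nC_n$ for an increasing sequence of closed nowhere dense sets $C_n\subseteq\R$.

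Run the recursion for $N=\R$ with depth $\infty$, $I_0=\{1\}$, and the usual topology as $\tau$. We carry out Step~2 as follows. For each real $c\ne0$, there are arbitrarily large rationals $q$ with $c\notin qC$. By compactness, there are a finite set $Q_n$ of positive rationals and $\epsilon_n>0$ such that
\begin{equation}\label{E:far}
1/n\le|c|\le n\ \Longrightarrow\ \operatorname{dist}(c,qC)>\epsilon_n\hbox{ for some }q\in Q_n.
\end{equation}
We take the elements $q$ of $Q_n$ so large that $h(e_{(t^-,i)})/q\in O_n\cap U_{k_n}$ for all initial $t$ of index $n$ and all $i\in I_{n^-}$. Put $A_n=\emptyset$, choose $L_n$ as in (P4), and fix a rational $0<r_n<\epsilon_n/L_n$. For each $i\in I_{n^-}$ and $q\in Q_n$, create a block $F$ with a distinguished point $i_F$. Let $\gamma_F$ be $1$ at $i$, $-q$ at $i_F$, $-r_n$ on the rest of $F$, and $0$ elsewhere. Put $y_{(t,i_F)}=h(e_{(t^-,i)})/q$, and let the other $y_j$ be $0$. This completes Step~2, and the pattern is full.

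Put $\Lambda_0=[1,2]$. In Step~4, choose also a non-degenerate closed interval $\Lambda_n\subseteq\Lambda_{n-1}$, and take $W_n$ so small that
\begin{equation}\label{E:avoid}
\Lambda_n\cdot\big(h(\Xi_n\setminus\Gamma)+W_n+W_n+W_n\big)\ \hbox{ is disjoint from }C_n.
\end{equation}
This can be done, as $h(\Xi_n\setminus\Gamma)$ is a finite set of non-zero reals. Let $\lambda\in\bigcap_n\Lambda_n$. If $\xi\in E\setminus\Gamma$, then, by \eqref{E:tail} and \eqref{E:avoid}, $\lambda h(\xi)\notin C_n$ for all large $n$, so $\lambda h(\xi)\notin M$. Thus, $(y,[\xi])\mapsto y+\lambda h(\xi)$ embeds $M\oplus V$ into $\R$.

Next, if $T$ has a branch, then each homomorphism $f\colon V(T)\to M$ is zero. Otherwise, $c=f([e_{(t,i)}])\ne0$ for some $t\in\cN(T)$ and some $i$. Take $t'\in\cN(T)$ with parent $t$ and with index $n$ so large that $1/n\le|c|\le n$ and, by \eqref{E:block}, $f([e_j])\in U$ for all $j$ at $t'$. The relations at $t'$ give $\operatorname{dist}(c,qC)\le r_nL_n<\epsilon_n$ for each $q\in Q_n$, contradicting \eqref{E:far}.

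Add to $X$ an isolated point $*$ incomparable with all other points, take the trees $T_x$ from Lemma~\ref{L:code}(i), and put $M_x=M\oplus V(T_x)\subseteq M\oplus V$. By the above, $M\sqsubset M_x\sqsubseteq\R$. If $x\le y$, then $M_x\sqsubseteq M_y$. If $x\not\le y$, then each homomorphism $M_x\to M_y$ vanishes on $V(T_x)$, by Theorem~\ref{T:full}(a) and the last paragraph. Finally, $\R\not\sqsubseteq M_x$ for $x\ne*$, since $M_*\not\sqsubseteq M_x$.
\end{proof}

\subsection{Arbitrary spaces}
The following lemma extracts the relations of an anchored pattern from the failure of $N\sqsubseteq\ell^1(K)$.

\begin{lemma}\label{L:extract}
Assume $N\not\sqsubseteq\ell^1(K)$, and let $U_k$, $k\in\N$, be neighborhoods of $0$ in $N$. There are an auxiliary topology $\tau$ and non-zero vectors $v_k$, either all equal or linearly independent, with the following property. For each $k$, each $\tau$-neighborhood $O$ of $0$, each open subspace $H$ of $N$, and each finite $\Phi\subseteq K$ containing $0$ and $1$, there are finitely many $a_i\in U_k\cap O$ and $c_i\in K$ with
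\[
v_k-\sum_ic_ia_i\in H\quad\hbox{and}\quad\Phi\cap\sum_ic_i\Phi=\{0\}.
\]
\end{lemma}

\begin{proof}
If some $v\ne0$ lies in all open subspaces, take $v_k=v$, the Polish topology, and empty sums. So assume that there is no such $v$. Then the homomorphisms $N\to K$ separate points. For an open neighborhood $U$ of $0$, let $N_U$ be the common kernel of all homomorphisms $\phi\colon N\to K$ with $\phi(U)$ finite.

We claim that $N_U\ne0$. Otherwise, by the Lindel\"of property, some sequence $(\phi_n)$ of such homomorphisms separates points. Cover $N$ by sets $y_l+U$, $l\in\N$. Choose $m_1<m_2<\cdots$ with $\nu(\phi_n(y))/m_n!\le2^{-n}$ for all $y\in\bigcup_{l\le n}(y_l+U)$. Send $y$ to the sequence that has $\phi_n(y)$ in place $m_n$ and $0$ in the other places. This is an embedding of $N$ into $\ell^1(K)$, a contradiction.

It follows that $K$ is infinite. It also follows that $N_U$ is infinite dimensional. Indeed, otherwise finitely many homomorphisms $N\to K$ would separate its points, and the intersection $U'$ of $U$ with their kernels would have $N_{U'}=0$. Choose open neighborhoods $U'_k$ of $0$ with $U'_k-U'_k\subseteq U_k$, and linearly independent vectors $v_k\in N_{U'_k}$.

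Let $\tau$ be the topology induced by the maps $\chi\circ\phi$, where $\phi\colon N\to K$ is a homomorphism and $\chi$ is a character of the additive group of $K$. It is an auxiliary topology, and finitely many translates of any $\tau$-neighborhood of $0$ cover $N$.

Fix $k,O,H,\Phi$, and put $A=U_k\cap O$. Take a $\tau$-neighborhood $O'$ of $0$ with $O'-O'\subseteq O$, cover $N$ by finitely many of its translates, and pick a point of $U'_k$ in each translate that meets $U'_k$. We see that finitely many translates of $A$ cover $U'_k$. A linear map $N\to K$ that vanishes on $H$ is continuous. Hence
\begin{equation}\label{E:kill}
\phi\colon N\to K\hbox{ linear},\ \phi(H)=0,\ \phi(A)\subseteq\Phi\ \Longrightarrow\ \phi(v_k)=0.
\end{equation}

Call $(c,b)$ an equation if $c\colon A\to K$ is finitely supported, $b\in K$, and $bv_k-\sum_ac(a)a\in H$. Say that a point $(\sigma,r)$ of the compact space $\Phi^A\times(\Phi\setminus\{0\})$ violates it if $br\ne\sum_ac(a)\sigma(a)$. If $(\sigma,r)$ violated no equation, then the assignment $a\mapsto\sigma(a)$, $v_k\mapsto r$ would extend to a linear map contradicting \eqref{E:kill}. By compactness, there is a finite $A'\subseteq A$ such that each $(\sigma,r)$ violates an equation with $\supp c\subseteq A'$.

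The equations with $\supp c\subseteq A'$ form a vector space. For each of the finitely many pairs $(\sigma|A',r)$, those that are not violated form a proper subspace. Since $K$ is infinite, a single equation $(c,b)$ is violated by all $(\sigma,r)$. Taking $\sigma=0$ shows that $b\ne0$, so we may assume $b=1$. The elements $a\in A'$ and the coefficients $c(a)$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Under (a), all uncountable spaces below $N$ are bi-embeddable by \cite[Theorem~1.1]{FS}, so (b) fails.

Assume that (a) fails. Then $N$ is uncountable, as countable spaces are discrete and embed into $\ell^1(K)$. Take $U_k$ as in \eqref{E:U}, and $\tau$ and $v_k$ from Lemma~\ref{L:extract}. Run the recursion with depth $1$. Let $I_0=\{1\}$ if the $v_k$ are equal and $I_0=\N$ otherwise, and put $h(e_{(\emptyset,o(k))})=v_k$.

In Step~2, apply the lemma to $k=\kappa_n$, $O=O_n$, $\Phi=\Phi_n$, and the span $H$ of $O_n\cap U_{k_n}$. We get disjoint finite sets $A_n$ and $F$ with
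\[
v_{\kappa_n}=\sum_{i\in A_n\cup F}c_ia_i,
\]
where $a_i\in O_n\cap U_{\kappa_n}$ for $i\in A_n$, $a_i\in O_n\cap U_{k_n}$ and $c_i\ne0$ for $i\in F$, and $\Phi_n\cap\sum_{i\in A_n}c_i\Phi_n=\{0\}$. Enlarge $F$ by terms with $c_i=1$ and $a_i=0$ until $L_n=|F|$ satisfies (P4). Put $I_n=A_n\cup F$, and give the elements of $A_n$ weight $1/\kappa_n$; note that $\kappa_n\le n\le k_n$. Let $\gamma_F$ be $1$ at $o(\kappa_n)$, $-c_i$ at $i\in I_n$, and $0$ elsewhere. Put $y_{(t,i)}=a_i$ for all initial $t$. This completes Step~2. As $\Phi_n=-\Phi_n$, the pattern is anchored.

By Theorem~\ref{T:emb}, $V\sqsubseteq N$. Given $\le$, put $V_x=V(T_x)$, with $T_x$ from Lemma~\ref{L:code}(i). Then (b) follows from Lemma~\ref{L:polish}, Proposition~\ref{P:pos}, and Theorem~\ref{T:anch}.
\end{proof}

\section{Limits of the results}\label{S:5}

\subsection{Families of $F_\sigma$ subspaces}

\begin{proposition}\label{P:borel}
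Let $K$ be a countable subfield of $\R$, and let $h\colon V\to\R$ be an embedding of a Polish $K$-vector space. Let $V_x$, $x\in X$, be a Borel family of non-zero closed subspaces of $V$ with each $h(V_x)$ being $F_\sigma$. Then the set of pairs $(x,y)$ for which there is a non-zero homomorphism $V_x\to V_y$ is Borel.
\end{proposition}

\begin{proof}
By \cite[12.13]{Ke}, there are Borel maps $d_n\colon X\to V$ such that $D_x=\{d_n(x)\mid n\in\N\}$ is dense in $V_x$. Adding linear combinations, we may assume that $D_x$ is a subspace. Let $(O_k)$ be a basis of open neighborhoods of $0$ in $V$. The space $V_x$ is locally generated exactly when $D_x\cap O_k$ spans $D_x$ for each $k$. So the set $X_0$ of such $x$ is Borel. For $x\notin X_0$, there is a non-zero homomorphism $V_x\to V_y$ for every $y$.

Consider the triples $(x,y,(v_n))\in X_0\times X\times V^{\N}$ for which $d_n(x)\mapsto v_n$ is a well defined, non-zero linear map $D_x\to V_y$ that is continuous at $0$. They form a Borel set. Applying the injection $h$ to each $v_n$, we get a Borel set $\mathcal H\subseteq X_0\times X\times\R^{\N}$. By the Arsenin--Kunugui theorem \cite[18.18]{Ke}, a Borel set with $K_\sigma$ sections has a Borel projection. So it suffices to see that each section $\mathcal H_{x,y}$ is $K_\sigma$.

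Write $h(V_y)=\bigcup_lC_l$ with $C_l$ compact. Let $H_{k,l}$ be the set of all linear maps $g\colon V_x\to\R$ with $g(O_k\cap V_x)\subseteq C_l-C_l$. Since $O_k\cap V_x$ spans $V_x$, this set is compact in the topology of pointwise convergence, and its members take values in $h(V_y)$. Each $g\in H_{k,l}$ is bounded near $0$, so it is continuous. Thus $h^{-1}\circ g$ is a homomorphism $V_x\to V_y$ by Pettis' theorem. Conversely, if $f\colon V_x\to V_y$ is a homomorphism, then some $(h\circ f)^{-1}(C_l)$ has non-empty interior, so $h\circ f$ is in some $H_{k,l}$. Hence $\mathcal H_{x,y}$ is a continuous image of $\bigcup_{k,l}H_{k,l}$ with the point $0$ removed, and so it is $K_\sigma$.
\end{proof}

The proposition concerns non-zero homomorphisms. We do not know if embeddability among $F_\sigma$ Polishable subspaces of $\R$ is a complete analytic quasi-order.

\subsection{A gap}

\begin{proposition}\label{P:gap}
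There is a Polish $\Q$-vector space $M$ such that, with $\Q$ discrete,
\[
\ell^1(\Q)\sqsubset M\sqsubset M\oplus\Q\sqsubset\R,
\]
and each $L$ with $M\sqsubseteq L\sqsubseteq M\oplus\Q$ is isomorphic to $M$ or to $M\oplus\Q$.
\end{proposition}

\begin{proof}
Let $B_n=\{r\in\Q\mid\nu(r)\le n!\}$. We choose positive rationals $\epsilon_n,\mu_n$, starting with $\epsilon_0=\mu_0=1$. For $n\ge1$, consider the finitely many polynomials
\[
rX^2+(a-s)X-b,\quad\hbox{with }r,s\in B_n,\ r\ne0,\ a,b\in\sum_{l<n}B_l\epsilon_l.
\]
Take $\epsilon_n$ that is a root of none of them and satisfies $|r|\epsilon_n\le2^{-n-2}\min_{l<n}\mu_l$ for all $r\in B_n$. Let $\mu_n$ be the least absolute value of these polynomials at $\epsilon_n$.

The formula $(r_n)\mapsto\sum_nr_n\epsilon_n$ defines a homomorphism $\ell^1(\Q)\to\R$. Let $M$ be its image with the quotient topology. Then $\Q$ is dense in $M$, and $\epsilon_n\to0$ in $M$. It follows that $M$ is uncountable, that each homomorphism $M\to\Q$ is zero, and that each homomorphism $M\to M$ is multiplication by some $c\in M$.

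We claim that such a $c$ is rational. Subtracting a rational, we may assume that $c=\sum_lr_l\epsilon_l$ with $r_l\in B_l$ for all $l$. Since $c\epsilon_n\to0$ in $M$, for large $n$ we have $c\epsilon_n=\sum_ls_l\epsilon_l$ with $s_l\in B_l$ for all $l$. Put $a=\sum_{l<n}r_l\epsilon_l$ and $b=\sum_{l<n}s_l\epsilon_l$. As $\epsilon_n\le1$,
\[
|r_n\epsilon_n^2+(a-s_n)\epsilon_n-b|\le\sum_{l>n}(|r_l|+|s_l|)\epsilon_l<\mu_n.
\]
So $r_n=0$ for large $n$, and the claim follows.

Thus, each embedding $M\to M\oplus\Q$ has image $M\oplus0$. This gives $M\oplus\Q\not\sqsubseteq M$. If $M\sqsubseteq L\sqsubseteq M\oplus\Q$, then the image of $L$ contains $M\oplus0$, so it is $M\oplus0$ or $M\oplus\Q$. By the open mapping theorem, $L$ is isomorphic to this image.

By the claim, $M\not\cong\R$, so $M\ne\R$ and $M\oplus\Q\sqsubseteq\R$. An embedding $\R\to M\oplus\Q$ would map into $M$ by connectedness and would force $M=\R$. Finally, $\ell^1(\Q)\sqsubseteq M$ as $M$ is uncountable, and $M\not\sqsubseteq\ell^1(\Q)$ as each homomorphism $M\to\Q$ is zero.
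\end{proof}

\end{document}
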